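# Critical correlations from a temporal Talbot-Lau interferometer: nonperturbative response of the interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the response of an interacting Bose gas to a temporal Talbot-Lau (TL) interferometer, with a rigorous error bound that is independent of the atom number. The state may be arbitrarily correlated, the pulses may have any strength, and the repulsion may include a hard core. The center-of-mass momentum after the second pulse measures the correlation function at a chosen distance, with an error that can be made arbitrarily small at any temperature. Under the standard scaling hypothesis, this determines both critical exponents $\nu$ and $\eta$. We also prove that no finite-resolution readout of a fixed pulse sequence is proportional to the correlation length for all states.

---

At the Bose-Einstein transition, the decay of phase coherence is governed by two exponents: $\nu$ for the correlation length $\xi$, and the anomalous dimension $\eta$. In atomic gases, two-cloud interference gave $\nu=0.67(13)$ [1], and a recent momentum-resolved experiment gave $\nu=0.65(8)$ [2]. Xiong *et al.* [3] applied a temporal TL interferometer [4,5] to a rubidium cloud. They found that the weight $f_r$ of a narrow momentum component peaks near $T_c$, and proposed that $f_r\propto\xi$. They left open a rigorous theory of the response of a strongly correlated gas to the pulses, which are not a small perturbation.

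For independent atoms the response is known [4,6,7], and single-atom propagation has been applied to critical states [8]. Bragg and Talbot sequences are established probes of coherence [9–11], and interaction effects on Talbot signals have been measured and modeled for condensates [7,12]. Rigorous derivations of effective dynamics typically start from a condensate or an ideal-gas-like state and use a scaled potential [13,14]; see Ref. [15] for a local comparison of weakly interacting and free dynamics. We know of no error bound that covers a critical state with a fixed, strong repulsion in the thermodynamic limit.

In this Letter we prove such a bound. It uses only the energy per atom and the mean number of neighbors of an atom, both of which stay finite at $T_c$. We use it to replace the proposed relation $f_r\propto\xi$ by a controlled measurement of the whole correlation function. All proofs are in the Supplemental Material.

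*The interferometer and the gas.*—We set $\hbar=m=1$. The trap is switched off at the first pulse, after which $N$ bosons evolve in three dimensions under

$$H=-\tfrac12\sum_j\nabla_j^2+\sum_{i<j}V(|x_i-x_j|).$$

The potential $V\ge0$ is nonincreasing and vanishes beyond a range $R$. Its height $V_0=\sup V$ may be infinite.

Two instantaneous pulses, a time $\tau$ apart, multiply the wave function of each atom by

$$e^{i\theta_1\cos(Qz+\alpha)}\quad\text{and}\quad e^{i\theta_2\cos(Qz+\alpha+\varphi)}.$$

Here $Q=4\pi/\lambda$ for laser wavelength $\lambda$. The common offset $\alpha$ is averaged uniformly over shots. The recoil distance is $d=Q\tau=\lambda\tau/T_T$, where $T_T$ is the Talbot time. Reference [3] used $\theta_1=\theta_2\approx2.4$, $\varphi=0$ and $d=3\lambda/2$.

The one-atom properties of the gas are encoded in the Weyl function

$$\chi_t(q,s)=\langle e^{i(q\cdot x_1+s\cdot p_1)}\rangle_t .$$

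The first-order correlation function along $z$, before the pulses, is

$$g(s)=\langle e^{isp_{1z}}\rangle=N^{-1}\int\langle\hat\psi^\dagger(x)\hat\psi(x+se_z)\rangle\,dx .$$

We write $g_{\rm out}(s)$ for the same quantity just after the second pulse. It is the Fourier transform of the output momentum distribution.

*Response of the interacting gas.*—Free flight gives $\chi_\tau(q,s)=\chi_0(q,s+q\tau)$. Our main result bounds the many-body correction to this rule.

**Theorem 1.** *Take any pure or mixed state with energy per atom at most $v^2/2$. Choose a length*

$$\Lambda\ge(v+|q|)\tau+|s|+\sqrt\tau+R .$$

*Suppose that initially the mean number of other atoms within distance $\rho$ of an atom is at most $n\rho^3$, for all $\rho\ge\Lambda$. Put $u=\Lambda/\tau$ and $\mathcal N=n\Lambda^3$. Then*

$$|\chi_\tau(q,s)-\chi_0(q,s+q\tau)|\le c_0\,\varepsilon,\tag{1}$$

*where $c_0$ is an absolute constant and*

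$$\varepsilon=\min\Big\{\mathcal N^{2/5},\ (V_0\tau\mathcal N)^{2/7},\ \big[Ru(1+\mathcal N)^4\big]^{1/11},\ (N-1)Ru\Big\}.\tag{2}$$

*The exponent $2/5$ cannot be improved.*

The first three entries do not depend on $N$. They vanish, respectively, at low density, at short flight time for a bounded potential, and at short range for a potential of any height. The fourth is linear in the range and stays bounded for arbitrarily long flights.

For a fixed nonzero $V$, a finite energy per atom already implies a finite $n$, uniformly in $N$. Theorem 1 therefore applies to Gibbs states in the thermodynamic limit, at $T_c$ as at any other temperature.

The pulses can be treated exactly. Combining them with Eq. (1) gives

$$g_{\rm out}(s)=\sum_{l\in\mathbb Z}e^{il\varphi}J_l\!\Big(\!-2\theta_2\sin\tfrac{Qs}2\Big)J_l\!\Big(2\theta_1\sin\tfrac{Q(s+ld)}2\Big)\,g(s+ld)+O(\varepsilon).\tag{3}$$

Here $\varepsilon$ is evaluated at $|q|=Q$ and $v=v_0+\theta_1Q$, where $v_0^2/2$ is the initial energy per atom. The implied constant depends only on $\theta_2$. The Bessel sum is the independent-atom result [4,6,7]. The new statement is that it holds for the interacting gas with a controlled remainder.

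At the settings of Ref. [3], Eq. (3) becomes

$$g_{\rm out}(s)=\sum_lJ_l^2\!\Big(2\theta_1\sin\tfrac{Qs}2\Big)\,g(s+ld)+O(\varepsilon).\tag{4}$$

These weights are nonnegative and sum to one, so the interferometer averages $g$ over a few multiples of $d$. In particular, if $g$ grows at every distance on cooling, the leading term gives a monotonic population in any Gaussian momentum window centered at zero.

Galilean invariance gives a further restriction, with no error term from interactions.

**Theorem 2.** *For every state and every $L>0$ there is a second state with the same distribution of atomic positions and with correlation function $g(s)/\cosh(s/L)$. For any $N$ and $V$, the outputs of the two states satisfy*

$$|g^{L}_{\rm out}(s)-g_{\rm out}(s)|\le\frac{(|s|+2\theta_2d)^2+2\theta_2d^2}{2L^2}.\tag{5}$$

Define $\xi^{-1}=-\lim_{s\to\infty}s^{-1}\ln|g(s)|$, and start from a state with $\xi=\infty$. The second state then has $\xi=L$, yet its output converges as $L\to\infty$. Finite momentum resolution restricts the readout to bounded $s$. No quantity that depends continuously on such a readout can be proportional to $\xi$ for all states.

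*Extraction of the critical exponents.*—To follow a diverging length, one must scan $d$. A convenient signal is $P(\varphi)$, the change in mean momentum per atom along $z$. Interactions conserve total momentum, so $P$ is unaffected by collisions during the subsequent expansion.

Take $\tau$ to be an odd multiple of $T_T/4$, and take $\theta_1=0.92$, so that $J_1(2\theta_1)\approx0.58$. Define

$$\hat g(d)=-\frac{P(\pi/2)+iP(0)}{Q\theta_2\,J_1\!\big(2\theta_1\sin\frac{Qd}2\big)} .\tag{6}$$

Theorem 1, with $|q|=Q$ and $s=0$, gives

$$|\hat g(d)-g(d)|\le c_1\varepsilon,\tag{7}$$

with an absolute constant $c_1$. For $d\ge R$ one may take $\Lambda=(4+v_0/Q)d$.

The error can be made arbitrarily small in two ways, neither of which changes the equilibrium state being measured.

(i) For a bounded potential, shorten the lattice period at fixed $d$. The error is $O[(V_0nd^4/Q)^{2/7}]$, with all atoms present and the interaction left on.

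(ii) For any potential, including hard spheres, keep a randomly chosen fraction $f$ of the atoms just before the first pulse, as in partial-transfer imaging [16], and discard the rest. This partial trace leaves $g$ exactly unchanged, does not raise $v_0$, and replaces $n$ by $fn$. At fixed $Q$ the error is $O[(fnd^3)^{2/5}]$.

Choosing $Q\propto d^8$ in (i), or $f\propto d^{-6}$ in (ii), gives

$$\hat g(d)=g(d)+O(d^{-8/7}),\tag{8}$$

uniformly in the system size and in any bounded range of temperatures.

Now consider a homogeneous gas in the thermodynamic limit, and let $t_r=T/T_c-1$. Assume the standard scaling form

$$g(d)=d^{-1-\eta}\big[F(t_rd^{1/\nu})+o(1)\big]\qquad(d\to\infty),$$

uniformly for bounded $t_rd^{1/\nu}\ge0$. Here $F$ is continuous and decreases strictly to zero. Assume also $\eta<1/7$; the three-dimensional XY value is about $0.038$.

The error in Eq. (8) is then $o(d^{-1-\eta})$, so $\hat g$ has the same scaling form as $g$. Let $t_d$ be the smallest $t_r>0$ at which $|\hat g(d)|$ has fallen to half its value at $T_c$. Then $t_dd^{1/\nu}$ tends to the unique root of $F(x)=F(0)/2$, and

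$$\frac{\hat g(3d)}{\hat g(d)}\bigg|_{T_c}\longrightarrow3^{-1-\eta},\qquad\frac{t_{3d}}{t_d}\longrightarrow3^{-1/\nu}.\tag{9}$$

These ratios are of the kind used in phenomenological renormalization [17]. They give both exponents without a line-shape fit.

*Discussion and outlook.*—Our bounds are asymptotic, and we have not evaluated $c_0$. For an unthinned rubidium cloud and a micron-scale flight, $\mathcal N\gg1$, so Theorem 1 does not certify the parameters of Ref. [3]. The choices leading to Eq. (8) prove convergence at polynomial cost but are too conservative to serve as design values. We have idealized the pulses and the atom removal as instantaneous. Only Eq. (9) relies on the scaling hypothesis, and we report no new values of the exponents.

The results also bear on the interpretation of $f_r$. The argument for $f_r\propto\xi$ in Ref. [3] integrates $e^{-|z|/\xi}/|z|$ along a line. With a short-distance cutoff, that integral grows as $\ln\xi$ rather than $\xi$. Theorem 2 excludes the proportionality as a general law, although it does not exclude approximate agreement over a limited range of thermal states. By Eq. (4), the observed peak must involve the nonlinear bimodal fit, a nonmonotonic $g$, or effects beyond the ideal sequence, such as collisions.

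In summary, the TL response of an arbitrarily correlated, repulsive Bose gas obeys a closed formula with an error bound independent of the system size. Scanning the pulse separation and reading out the center of mass measures the critical correlation function with controlled error. A natural next step is to improve the dependence on $\mathcal N$ for thermal states.

## Supplemental Material

We write $a\lesssim b$ for $a\le cb$ with an absolute constant $c$. Also $x_{ij}=x_i-x_j$, $X=(x_1,\dots,x_N)$, and $\nabla$ without an index acts on $X$.

**Pulses and readout.** Let $W(q,s)=e^{i(qz+sp)}=e^{isp/2}e^{iqz}e^{isp/2}$ and $K=e^{i\theta\cos(Qz+\alpha)}$. Since $e^{isp}$ translates by $s$,

$$K^\dagger W(q,s)K=e^{isp/2}e^{iqz}e^{-2i\theta\sin(Qs/2)\sin(Qz+\alpha)}e^{isp/2}=\sum_lJ_l\big(\!-2\theta\sin\tfrac{Qs}2\big)e^{il\alpha}\,W(q+lQ,s).\tag{S1}$$

The first pulse leaves the distribution of positions unchanged. By the triangle inequality, it raises $(2\langle H\rangle/N)^{1/2}$ by at most $\theta_1Q$.

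Apply Eq. (S1) to the second pulse, Theorem 1 to each $W(lQ,s)$, and Eq. (S1) to the first pulse. The average over $\alpha$ keeps only order $-l$ of the first pulse, which gives the sum in Eq. (3).

For order $l$ we use the length $(1+|l|)\Lambda$, which increases $\varepsilon$ by at most a factor $(1+|l|)^2$. These errors are summable, because their Bessel coefficients are at most $\theta_2^{|l|}/|l|!$. This proves Eq. (3). When $Qd$ is an odd multiple of $2\pi$, we have $\sin[Q(s+ld)/2]=(-1)^l\sin(Qs/2)$, and Eq. (4) follows.

Next, $K^\dagger pK=p-\theta Q\sin(Qz+\alpha)$. The momentum delivered by the first pulse averages to zero over $\alpha$. With a bar denoting this average,

$$P(\varphi)=-Q\theta_2\,\mathrm{Im}\big[e^{i\varphi}\,\overline{e^{i\alpha}\chi_\tau(Q,0)}\big]$$

exactly. Equation (S1) gives $\overline{e^{i\alpha}\chi_0(Q,d)}=J_1(2\theta_1\sin\frac{Qd}2)\,g(d)$. Theorem 1 then proves Eq. (7).

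To bound $n$ by the energy, suppose $V\ge V_1>0$ up to a distance $R_1\le R$. Divide space into cubes of diameter $R_1$, with occupations $k_c$. The interaction energy gives $\langle\sum_ck_c^2\rangle\le N(1+v_0^2/V_1)$. Since $2k_ck_{c'}\le k_c^2+k_{c'}^2$, the number of pairs within a distance $\rho\ge R_1$ is $\lesssim(\rho/R_1)^3\sum_ck_c^2$. Hence we may take $n\lesssim(1+v_0^2/V_1)/R_1^3$.

**Proof of Theorem 2.** Let $Z$ and $P_z$ be the total position and momentum along $z$, and boost the state by $e^{ikZ}$. The boost commutes with the first pulse. Up to a phase,

$$e^{-iH\tau}e^{ikZ}=e^{ikZ}e^{-ik\tau P_z}e^{-iH\tau}.$$

Thus $g(s)$ becomes $e^{iks}g(s)$, and $g_{\rm out}(s;\varphi)$ becomes $e^{iks}g_{\rm out}(s;\varphi+kd)$.

By the first form in Eq. (S1), the latter is the expectation of $e^{isp/2}e^{i\beta(k,z)}e^{isp/2}$ in the unboosted state at time $\tau$. Here $\beta$ is real, with $|\partial_k\beta|\le|s|+2\theta_2d$ and $|\partial_k^2\beta|\le2\theta_2d^2$. The second $k$-derivative of this expectation is therefore bounded by the numerator in Eq. (5).

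Now average $k$ with the probability density $(L/2)\,\mathrm{sech}(\pi Lk/2)$. It has mean zero, variance $L^{-2}$, and characteristic function $1/\cosh(s/L)$. Taylor's formula gives Eq. (5). ∎

**Proof of Theorem 1: preparation.** We cut the wave function off where atom 1 is crowded or close to another atom, and show that the remainder propagates almost freely.

A mixed state is represented by the vector-valued symmetric wave function $\Psi=(\sqrt{p_a}\Psi_a)_a$. Energy conservation and $V\ge0$ give $\|\nabla_j\Psi_t\|\le v$ for every $j$ and $t$.

It suffices to treat bounded Lipschitz $V$. Indeed,

$$V_k(r)=k\int_0^{1/k}\min\{V(r+r'),k\}\,dr'$$

is such a potential. It is nonincreasing, has range at most $R$, and increases to $V$ almost everywhere. For an increasing sequence of closed nonnegative forms, the operators converge in the strong resolvent sense on the closure of the limiting form domain [18]. Hence $\Psi_t$ converges, and our constants do not depend on $k$. For bounded $V$, approximation in $H^1$ lets us assume $\Psi_0\in H^2$, which justifies the computations below.

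For a smooth function $\Theta(X)$,

$$i\partial_t(\Theta\Psi)=H\Theta\Psi+S_\Theta,\qquad S_\Theta=\nabla\Theta\cdot\nabla\Psi+\tfrac12(\nabla^2\Theta)\Psi.\tag{S2}$$

Put $s_t=s+q(\tau-t)$ and $A_t=e^{i(q\cdot x_1+s_t\cdot p_1)}$. Up to a phase, $A_t$ and $A_t^\dagger$ replace $X$ by $X^\pm$, in which $x_1$ is shifted by $\pm s_t$. The error to be bounded is

$$\mathcal E=|\langle\Psi_\tau,A_\tau\Psi_\tau\rangle-\langle\Psi_0,A_0\Psi_0\rangle|\le2 .$$

Let $W_1=\sum_{j\ne1}V(|x_{1j}|)$. Then $\partial_tA_t+i[H-W_1,A_t]=0$, so $\Phi=\Theta\Psi$ satisfies

$$\Big|\frac d{dt}\langle\Phi,A_t\Phi\rangle\Big|\le|\langle W_1\Phi+S_\Theta,A_t\Phi\rangle|+|\langle W_1\Phi+S_\Theta,A_t^\dagger\Phi\rangle|.\tag{S3}$$

**Crowded configurations.** Fix $\ell\ge\Lambda$ and $M\ge1/10$. Note that $|s_t|,R\le\ell$ and $v,|q|,1/\ell\le u$. Define

$$w(x)=e^{-\sqrt{1+|x|^2/\ell^2}},\qquad D_i=\sum_{j\ne i}w(x_{ij}).$$

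We have $|\nabla w|\le w/\ell$ and $|\nabla^2w|\lesssim w/\ell^2$. Shifting $x_1$ by $\pm s_t$ changes $D_1$ by at most a factor $e$. The hypothesis on neighbors gives $\langle D_1\rangle_0\lesssim n\ell^3$.

Fix a smooth $h$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set

$$G=h(D_1/M),\qquad \tilde G=1-h(6D_1/M).$$

We claim that

$$\|S_G\|,\ \|S_{\tilde G}\|\lesssim u/\ell .\tag{S4}$$

The derivatives of either cutoff are supported in $D_1\le2M$. There the Laplacian is $\lesssim\ell^{-2}$, the gradient in $x_1$ is $\lesssim\ell^{-1}$, and the gradient in $x_j$ is $\lesssim w(x_{1j})/(M\ell)$.

Only the sum over $j\ne1$ needs an argument. By Cauchy-Schwarz and permutation symmetry, its squared norm is

$$\lesssim\frac1{M\ell^2N}\sum_j\int|\nabla_j\Psi|^2\sum_{i:\,D_i\le2M}w(x_{ij})\,dX .$$

A cube of side $\ell$ that contains an atom with $D_i\le2M$ contains at most $1+2e^2M\lesssim M$ atoms. Summing over cubes shows that the inner sum is $\lesssim M$. This proves Eq. (S4).

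Markov's inequality gives $\|\tilde G\Psi_0\|^2\lesssim n\ell^3/M$. By Eq. (S2), $\|\tilde G\Psi_t\|$ grows at a rate of at most $\|S_{\tilde G}\|$. Hence, for $0\le t\le\tau$,

$$\|\mathbf 1_{D_1\ge M/3}\Psi_t\|\lesssim\delta:=(n\ell^3/M)^{1/2}+\Lambda/\ell .\tag{S5}$$

If $G(X)G(X^\pm)\ne1$, then both $X$ and $X^\pm$ have $D_1\ge M/3$. This has two consequences.

First, replacing $\Psi$ by $G\Psi$ changes $\langle\Psi,A_t\Psi\rangle$ by $\lesssim\delta^2$.

Second, $S_G$ is supported in $D_1\ge M$. Its contribution to the time integral of Eq. (S3) is therefore $\lesssim(\tau u/\ell)\delta\le\delta^2$.

Taking $\Theta=G$, we obtain

$$\mathcal E\lesssim\frac{n\ell^3}M+\frac{\Lambda^2}{\ell^2}+\int_0^\tau\|W_1G\Psi_t\|\,dt .\tag{S6}$$

A neighbor within distance $R$ contributes at least $e^{-\sqrt2}>1/5$ to $D_1$. Thus $W_1G=0$ if $M=1/10$. For $\mathcal N\le1$, the choice $\ell=\Lambda\mathcal N^{-1/5}$ proves the first bound in Eq. (2). Here and below, a bound that exceeds one is trivial.

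For general $M$ we have $W_1G\lesssim V_0M$. Put $\gamma=(V_0\tau\mathcal N)^{2/7}\le1$, and choose $\ell=\Lambda\gamma^{-1/2}$ and $M=\mathcal N\gamma^{-5/2}$. Each term in Eq. (S6) is then $\lesssim\gamma$. If this $M$ is below $1/10$, then $\mathcal N^{2/5}\le\gamma$ and the first bound suffices. This proves the second bound.

**Close pairs.** For the last two bounds we may assume $Ru\le1$ and take $M\ge1$. We remove close pairs with a short-distance cutoff, in the spirit of a Jastrow factor.

Let $I^0_{ij}$ and $I^\pm_{ij}$ be the indicators of $|x_{ij}|\le2R$ and $|x_{ij}\mp s_t|\le2R$. Define

$$\pi_{ij}[\Phi]=R^{-1}I^0_{ij}|(\nabla_i-\nabla_j)\Phi|^2+R^{-3}(I^0_{ij}+I^+_{ij}+I^-_{ij})|\Phi|^2,$$

$$\Pi(t)=\sum_{j\ne1}\int_{D_1\le2M}\pi_{1j}[\Psi_t]\,dX .$$

Choose a bump $\omega$, smooth on the scale $R$, that equals $1$ for $|x|\le R$ and $0$ for $|x|\ge2R$. Set

$$Y=h\Big(2\sum_{j\ne1}\omega(x_{1j})^2\Big),\qquad\Theta=GY.$$

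Then $W_1\Theta=0$ and $1-Y\le\sum_jI^0_{1j}$.

Where $Y$ varies, $\sum_j\omega^2\le1$. Cauchy-Schwarz then gives $|\sum_j\nabla(\omega^2)|^2\lesssim R^{-2}\sum_jI^0_{1j}$. The product rule yields $S_\Theta=YS_G+S'$, with

$$|S'|\lesssim\mathbf 1_{D_1\le2M}\sum_jI^0_{1j}\big(R^{-1}|(\nabla_1-\nabla_j)\Psi|+R^{-2}|\Psi|\big).$$

The term $YS_G$ contributes $\lesssim\delta^2$, as before. In the pairing of $S'$ with $A_t\Phi$ or $A_t^\dagger\Phi$, a change of variables turns $I^0_{1j}$ into $I^\pm_{1j}$ on the shifted factor. Cauchy-Schwarz in $X$ and $j$ bounds the pairing by a constant times $R\,\Pi(t)$.

At $t=0$ and $t=\tau$, the same argument shows that inserting $Y$ changes $\langle G\Psi,A_tG\Psi\rangle$ by

$$\lesssim\sum_j\sum_{a\in\{0,+,-\}}\|I^a_{1j}G\Psi\|^2\lesssim R^2\sum_j\big\|\nabla_1\big(w(x_{1j})^{1/2}G\Psi\big)\big\|^2\lesssim MR^2u^2 .$$

The middle step uses $w\gtrsim1$ on these sets, together with Hardy's inequality $\||x-c|^{-1}\psi\|\le2\|\nabla\psi\|$. Therefore

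$$\mathcal E\lesssim\delta^2+MRu+R\int_0^\tau\Pi\,dt .\tag{S7}$$

We can also omit the crowding cutoff. With $G\equiv1$ and $\Pi$ integrated over all configurations, the same steps give

$$\mathcal E\lesssim(N-1)Ru+R\int_0^\tau\Pi\,dt .\tag{S8}$$

**Collision estimate for a cluster.** We control $\Pi$ by the positive-commutator, or interaction Morawetz, method [19,20], which was applied to repulsive $N$-boson dynamics in Ref. [21]. We need a version with moving centers and a source term.

Let $C$ be a set of $k$ atom labels. Suppose that $i\partial_t\Phi=H\Phi+S$, and that $\Phi$ vanishes whenever an atom in $C$ is within $R$ of an atom outside $C$. Put $r(y)=\sqrt{R^2+|y|^2}$. Direct differentiation gives

$$\mathrm{Hess}\,r\ge R^2/r^3,\qquad-\nabla^4r=15R^4/r^7,\qquad0\le\nabla^2r\le3/|y| .\tag{S9}$$

Define

$$a_t(x)=r(x)+r(x-s_t)+r(x+s_t),\qquad\mathcal A=\sum_{i<j\in C}a_t(x_{ij}),$$

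$$B=\partial_t\mathcal A-i\big(\nabla\mathcal A\cdot\nabla+\tfrac12\nabla^2\mathcal A\big).$$

Let $c_t$ run over $0$, $s_t$ and $-s_t$, all of which are affine in $t$. Write $\Phi_{ij,c}=(p_i-p_j-\dot c_t)\Phi$. Evaluating $\partial_tB+i[H,B]$ gives

$$\begin{aligned}\frac d{dt}\langle\Phi,B\Phi\rangle={}&\sum_{i<j\in C}\sum_c\int\Big[\Phi_{ij,c}^*\cdot\mathrm{Hess}\,r(x_{ij}-c_t)\,\Phi_{ij,c}-\nabla^4r(x_{ij}-c_t)|\Phi|^2\Big]\\&-\int\nabla\mathcal A\cdot\nabla\Big(\sum_{i<j}V(|x_{ij}|)\Big)|\Phi|^2+2\,\mathrm{Re}\langle-iS,B\Phi\rangle .\end{aligned}$$

By Eq. (S9), the first line is $\gtrsim\sum_{i<j\in C}\int\pi_{ij}[\Phi]$.

The potential term is nonnegative. Since $a_t$ is even and convex, the field $U(x)=\sum_{j\in C}\nabla a_t(x-x_j)$ is monotone, and $\nabla_i\mathcal A=U(x_i)$ for $i\in C$. A pair inside $C$ therefore contributes

$$-\frac{V'(|x_{ij}|)}{|x_{ij}|}\,x_{ij}\cdot[U(x_i)-U(x_j)]\ge0 .$$

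Pairs outside $C$ contribute nothing, and mixed pairs do not interact on the support of $\Phi$.

Integrating in time, we find

$$\int_0^\tau\!\sum_{i<j\in C}\int\pi_{ij}[\Phi]\,dX\,dt\lesssim\sum_{t\in\{0,\tau\}}\|\Phi_t\|\,\|B\Phi_t\|+\int_0^\tau\|S\|\,\|B\Phi\|\,dt .\tag{S10}$$

We have $|\nabla a_t|\le3$ and $|\partial_ta_t|\le2|q|$. Together with Eq. (S9) and Hardy's inequality, these give

$$\|B\Phi\|^2\lesssim k(k-1)^2\sum_{i\in C}\big(\|\nabla_i\Phi\|^2+|q|^2\|\Phi\|^2\big).\tag{S11}$$

Taking $C$ to contain all atoms, with $\Phi=\Psi$ and $S=0$, yields $\int_0^\tau\Pi\,dt\lesssim(N-1)u$. With Eq. (S8), this proves the fourth bound.

**Removal of the dependence on $N$.** We now isolate finite clusters by surrounding them with empty shells.

If $D_i\le2M$, the ball of radius $10\ell$ around $x_i$ contains at most $M'=cM$ atoms, for an absolute constant $c$. Let $b=c'\ell/M'$, and define the shell

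$$\Sigma_y=\{x:\ \big||x-y|-5\ell\big|\le2b\}.$$

Its volume is $\lesssim b\ell^2$. Fix the absolute constant $c'$ so small that $b\le\ell$ and that $M'$ shells have less than half the volume of a ball of radius $\ell$.

Our goal is

$$\mathcal E\lesssim\frac{n\ell^3}M+\frac{\Lambda^2}{\ell^2}+RuM^4 .\tag{S12}$$

If $2b\le R$, then $RuM\gtrsim u\ell\ge1$ and this is trivial. So assume $2b>R$.

Let $0\le\zeta_y\le1$ be smooth on the scale $b$, supported in $\Sigma_y$, and equal to $1$ within distance $b$ of the sphere $|x-y|=5\ell$. Put

$$\sigma_j=1-\zeta_y(x_j)^4,\qquad\Gamma_y=\prod_j\sigma_j,\qquad\Phi_{y,C}=\mathbf 1_{\Omega_{y,C}}\Gamma_y\Psi .$$

Here $\Omega_{y,C}$ is the set of configurations in which exactly the atoms of $C$ lie inside the sphere.

Since $\Gamma_y$ vanishes near the boundary of $\Omega_{y,C}$, the function $\Phi_{y,C}$ satisfies Eq. (S2) with source $\mathbf 1_{\Omega_{y,C}}S_{\Gamma_y}$. On its support, the inner and outer atoms are at least $2b>R$ apart. Thus Eq. (S10) applies.

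We have $|\nabla_j\sigma_j|\lesssim(1-\sigma_j)^{1/2}/b$ and $|\nabla_j^2\sigma_j|\lesssim(1-\sigma_j)^{1/2}/b^2$. Moreover,

$$\sum_j(1-\sigma_j)\prod_{i\ne j}\sigma_i^2\le\sum_j(1-\sigma_j)\prod_{i\ne j}\sigma_i\le1,$$

because the middle expression is the probability that exactly one of several independent events occurs. Cauchy-Schwarz therefore gives

$$|S_{\Gamma_y}|^2\lesssim\sum_j\mathbf 1_{\Sigma_y}(x_j)\big(b^{-2}|\nabla_j\Psi|^2+b^{-4}|\Psi|^2\big).$$

For fixed $y$, the sets $\Omega_{y,C}$ are disjoint. Sum over $C$ with $2\le|C|\le M'$, and integrate over $y\in\mathbb R^3$. Each atom is inside the sphere for a volume $\lesssim\ell^3$ of centers, and in the shell for a volume $\lesssim b\ell^2$. At every time, then,

$$\int dy\sum_C\|\Phi_{y,C}\|^2\lesssim N\ell^3,$$

$$\int dy\,\|S_{\Gamma_y}\|^2\lesssim Nb\ell^2\big(v^2b^{-2}+b^{-4}\big)\lesssim N\ell^3M^3u^2/\ell^2,$$

$$\int dy\sum_C\|B\Phi_{y,C}\|^2\lesssim M^3N\big(\ell^3u^2+\ell^2/b\big)\lesssim N\ell^3M^4u^2 .$$

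The last line uses Eq. (S11). By Cauchy-Schwarz and $\tau u\le\ell$, the summed right side of Eq. (S10) is

$$\lesssim N\ell^3\big(M^2u+M^{7/2}\tau u^2/\ell\big)\lesssim N\ell^3M^4u .$$

For the left side, fix a configuration and a pair with $D_i\le2M$ and $\pi_{ij}[\Psi]\ne0$. Then $|x_{ij}|\le3\ell$. For every center $y$ within $\ell$ of $x_i$, both atoms lie inside the sphere, which contains at most $M'$ atoms.

By the choice of $b$, at least half of these centers have no atom in their shell. For such a center, $\Phi_{y,C}=\Psi$ near the configuration, where $C$ is the set of inner atoms. The summed left side of Eq. (S10) is therefore $\gtrsim N\ell^3\int_0^\tau\Pi\,dt$.

Hence $\int_0^\tau\Pi\,dt\lesssim uM^4$, and Eq. (S7) gives Eq. (S12).

Finally, put $\gamma=[Ru(1+\mathcal N)^4]^{1/11}\le1$, and choose $\ell=\Lambda\gamma^{-1/2}$ and $M=(1+\mathcal N)\gamma^{-5/2}$. Each term in Eq. (S12) is at most $\gamma$. This proves the third bound.

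**Optimality of the exponent $2/5$.** Take two hard spheres of diameter $R=\kappa\sqrt\tau$, with $\kappa$ a large fixed number. For small $\gamma$, put $\ell=R/\sqrt\gamma$.

With probability $\gamma$, prepare the atoms in smooth, compactly supported packets of width $\sqrt\tau$, centered at $\pm\ell e_z$ and moving with velocities $\mp\ell e_z/\tau$. Otherwise, place them at rest so far apart that their contributions to $n$ and to the error are negligible.

Then $v\tau\lesssim R$. For $|q|\lesssim1/R$ and $s=0$, we may take $\Lambda$ of order $R$, so that $\mathcal N\lesssim\gamma(R/\ell)^3=\gamma^{5/2}$.

Under free flight, both moving atoms arrive at a root-mean-square distance $O(\sqrt\tau)$ from the origin. Under the true dynamics their center of mass does the same, while the hard core keeps each atom at least $R/2$ from it. For large $\kappa$, the mean of $e^{-16|x_1|^2/R^2}$ in this component therefore differs by at least $1/2$ between the two evolutions.

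This function is an average of $e^{iq\cdot x_1}$ over Gaussian $q$ of width of order $1/R$. Hence some $|q|\lesssim1/R$ has $\mathcal E\gtrsim\gamma\gtrsim\mathcal N^{2/5}$. This completes the proof of Theorem 1. ∎
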